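\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\n}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Strong Convergence Rates of Finite Difference Approximations for Stochastic Cubic Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strong convergence rate of the spatial central difference scheme for the one-dimensional stochastic cubic Schr\"odinger equation, focusing or defocusing, with multiplicative $Q$-Wiener noise. If the initial datum and the noise have $H^s$ regularity, $0<s\le4$, then every moment of the error is of order $h^{s/2}$, and this exponent is optimal. The scheme still converges for $L^2$ data and trace-class noise. Neither the data nor the scheme is filtered. Under Dirichlet conditions the range $s>5/2$ requires the derivative of the noise to vanish at the boundary. Otherwise the rate is exactly $h^{5/4}$ for some smooth data. This sharpens and corrects the second order estimate of Cui, Hong and Liu. The proof rests on a mesh-uniform stability estimate in $L^2$, obtained by controlling each frequency on its own time scale.

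\medskip\noindent
\emph{Keywords:} stochastic cubic Schr\"odinger equation; central difference scheme; optimal strong rate; rough data; order reduction.

\noindent\emph{MSC:} 60H35, 60H15, 65M15, 35Q55.
\end{abstract}

\section{Introduction and main idea}

A strong error bound for a stochastic partial differential equation with non-monotone drift requires moment bounds for the random constant in the stability estimate. For nonlinear Schr\"odinger equations these usually come from the energy, which confines the analysis to fairly smooth solutions. We show that in one dimension conservation of charge is enough, and we use this to find the exact rates of the simplest spatial discretization.

We consider, on $(0,T]\times(0,1)$ with homogeneous Dirichlet conditions,
\begin{equation}\label{nls}
du=\Big(i\Delta u+i\lambda|u|^2u-\frac12\sum_j\phi_j^2u\Big)dt-i\sum_j\phi_ju\,d\beta_j,\qquad u(0)=u_0 .
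\end{equation}
Here $\lambda=\pm1$, the $\beta_j$ are independent real Brownian motions for a filtration $(\F_t)$, and the functions $\phi_j=Q^{1/2}e_j$ are real. This is the It\^o form of $i\,du+(\Delta u+\lambda|u|^2u)dt=u\circ dW$ with $W=\sum_j\phi_j\beta_j$. On the grid $x_l=lh$, $h=1/(N+1)$, the central difference scheme is
\begin{equation}\label{fd}
du^h=\Big(i\Delta_hu^h+i\lambda|u^h|^2u^h-\frac12\sum_j\psi_j^2u^h\Big)dt-i\sum_j\psi_ju^h\,d\beta_j,\qquad u^h(0)=u_0^h,
\end{equation}
with zero boundary values and $\Delta_hf(x)=h^{-2}(f(x+h)-2f(x)+f(x-h))$. The grid functions $u_0^h,\psi_j$ are the nodal values or the cell averages of $u_0,\phi_j$.

Cui, Hong and Liu \cite[Theorem 4.1]{CHL} stated the strong rate $h^2$ for \eqref{fd} when the datum and the noise lie in $\HH^5$, where $\HH^s$ is the domain of the power $s/2$ of the Dirichlet operator $-\Delta$. Their method combines exponential moments of the energy with a pointwise truncation error, and gives no rate for solutions below $H^{5/2}$. Exponential integrability was later applied to splitting schemes and damped equations \cite{CHLZ,CH}, again at or above the energy space.

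More is known without noise. Ignat and Zuazua \cite{IZ} obtained algebraic rates for rough data by modifying the scheme. For the unmodified scheme, $H^1$ data were treated in \cite{HY,HKNY}. On the circle, Choi \cite{Choi} proved the rate $h^{s/2}$ for $s>1/3$ on short time intervals, and its global validity and sharpness for $s=1$. On the line, convergence for $L^2$ data, without a rate and after truncating the data in frequency, is due to Killip, Ouyang, Visan and Wu \cite{KOVW} for the Ablowitz--Ladik lattice and to Ouyang \cite{Ou} for the cubic lattice.

Our results, stated in full in Theorems \ref{main} and \ref{lower}, are as follows. Let $u_0\in\HH^s$ and $\sum_j\|\phi_j\|^2_{H^s(0,1)}<\infty$ with $0\le s\le4$. If $s>5/2$, assume also that
\begin{equation}\label{comp}
\phi_j'(0)=\phi_j'(1)=0\quad\text{for all }j .
\end{equation}
Then for all finite $p$ and $T$,
\[
\Big(\E\sup_{t\le T}\|u(t)-u^h(t)\|_{L^2}^p\Big)^{1/p}\le Ch^{s/2},
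\]
and the left side tends to zero when $s=0$. For no noise and no $s\in[0,4]$ can this order be improved uniformly on the unit ball of $\HH^s$.

Condition \eqref{comp} is necessary for any order above $5/4$. For $u_0=\phi_1=\sin\pi x$ and a single Brownian motion, the error is of exact order $h^{5/4}$. This example satisfies the hypotheses of \cite[Theorem 4.1]{CHL}, so that theorem does not hold as stated in the version we cite. Its proof uses that $\HH^s$ is an algebra, which fails for $s\ge3$ because $(\sin^2\pi x)''$ does not vanish at the boundary. A related boundary restriction on regularity occurs for parabolic equations \cite{JR}.

We also prove that \eqref{nls} is well posed in $L^2$ for every trace-class $Q$. On the torus, the $L^2$ theory of Cheung and Mosincat \cite{CM} requires an additional Fourier--Lebesgue condition on the noise.

\subsection{Notations and analytic tools}

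\begin{enumerate}
\item Equip $\T_0=\mathbb R/2\mathbb Z$ and $\T_h=h\mathbb Z/2\mathbb Z$ with their invariant probability measures. We always assume $h\le1/9$. Write $\|\cdot\|$ for the $L^2$ norm, $\la f,g\ra=\Re\int f\bar g$, and $\N(u)=|u|^2u$. Extending solutions oddly and noise coefficients evenly turns \eqref{nls} and \eqref{fd} into the same equations on $\T_0$ and $\T_h$. We call these periodic equations $(E_0)$ and $(E_h)$, and we assume parity only where stated. When $h=0$ we read $\Delta_0=\Delta$ and $\psi=\phi$. The space $\HH^s$ consists of the odd functions in $H^s(\T_0)$. We put $\|\phi\|^2=\sum_j\|\phi_j\|^2$ and $\E_p[X]=(\E|X|^p)^{1/p}$.

\item Frequencies $k$ belong to $\pi\mathbb Z$, modulo $2\pi/h$ on the grid. A grid function is identified isometrically with its trigonometric interpolant with frequencies in $(-\pi/h,\pi/h]$. Products of grid functions are taken on the grid, and $I_hf$ interpolates the nodal values of $f$. The group $S_h(t)=e^{it\Delta_h}$ has symbol $e^{-it\omega_h(k)}$, where
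\[
\omega_h(k)=2h^{-2}(1-\cos kh),\qquad\omega_0(k)=k^2,\qquad0\le k^2-\omega_h(k)\le h^2k^4/12 .
\]
Let $P_L$ project onto $|k|\le L$ and let $\Pi_\rho$ project onto $|\cos kh|\ge\rho$. Their complements are $P_L^\perp$ and $\Pi_\rho^\perp$. For $h=0$ and $\rho\le1$, $\Pi_\rho$ is the identity.

\item For a compact time interval $J$, $L^q(J)$ means $L^q(J\times\T_h)$. For right-continuous $u:J\to L^2(\T_h)$ set
\[
[u]_J=\sup_{t_0<\dots<t_n}\Big(\sum_a\|S_h(-t_a)u(t_a)-S_h(-t_{a-1})u(t_{a-1})\|^{5/2}\Big)^{2/5},\qquad
\|u\|_{V_h(J)}=\sup_J\|u\|+[u]_J .
\]
Both quantities are subadditive over adjacent intervals. If $u$ is continuous and $[u]_I<\infty$, then $[u]_J\to0$ uniformly as $|J|\to0$, $J\subset I$ \cite[Proposition 5.8]{FV}.

\item If $U(t)=\int_\sigma^tS_h(t-r)F(r)\,dr$, then
\begin{equation}\label{duh}
[\Pi_\rho U]_J\le3\sup\Big\{\Big|\int_J\la F,z\ra dt\Big|:\ z=\Pi_\rho z,\ \|z\|_{V_h(J)}\le1\Big\}.
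\end{equation}
This follows by duality, testing against $z=\sum_a1_{[t_{a-1},t_a)}S_h(t)z_a$ with $\sum_a\|z_a\|^{5/3}\le1$. If $I=[\sigma,\tau]$ is bounded by stopping times and $M(t)=\sum_j\int_\sigma^tS_h(t-r)g_j\,d\beta_j$, then for $2\le p<\infty$
\begin{equation}\label{lep}
\E_p\big[[M]_I\big]\le C_p\,\E_p\Big[\Big(\sum_j\|g_j\|_{L^2(I)}^2\Big)^{1/2}\Big].
\end{equation}
This is L\'epingle's inequality \cite{Lep} for the Hilbert-valued martingale $S_h(-t)M(t)$ (see \cite{PX}), combined with the Burkholder--Davis--Gundy inequality.
\end{enumerate}
The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of $h$.

\subsection{Main idea}

The two dispersion relations differ by $O(1)$ for $|k|\le K:=h^{-1/2}$. We therefore compare $u^h$ with $v=P_Ku$, which solves the scheme up to a residual of order $K^{-s}=h^{s/2}$.

The difficulty is stability. The symbol $\omega_h$ has inflection points where $\cos kh=0$, and the $L^4$ Strichartz estimate is not uniform in $h$ there. However, waves near these points move faster than all others, so their products with other waves obey a good $L^2$ estimate that needs control only on very short time intervals. They also cannot produce other frequencies by cubic interaction among themselves. We thus control the frequencies with $|\cos kh|\approx\rho$ only on intervals of length about $\max(\rho^4,h^{2/3})$. The $L^2$ identity for the error links these intervals, and in that identity the term of degree four in the error cancels. Frequency-dependent time scales are a known device in dispersive equations; see \cite{IKT}.

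Exponential integrability of the energy is replaced by exponential integrability of the number of steps in a stopping-time partition. Such greedy partitions are familiar from rough path theory \cite{CLL}.

Section \ref{s2} contains the deterministic estimates. Section \ref{s3} proves exponential integrability, stability and regularity. The upper and lower error bounds are proved in Sections \ref{s4} and \ref{s5}.

\section{Mesh-uniform multilinear estimates}\label{s2}

In this section we bound the cubic term and the noise terms uniformly in $h\ge0$. All implicit constants are absolute.

\subsection{Bilinear estimates}

Let $B(f,g)=\sum_{k,l}\chi(k,l)\hat f(k)\hat g(l)e^{i(k+l)x}$, where $|\chi|\le1$ is arbitrary. The following proof uses the counting method of \cite{Bou} and the step-function decomposition of \cite{KT,HHK}.

\begin{lemma}\label{bil}
Let $|J|=\delta\le1$, $0<\rho\le1$, $\|u\|_{V_h(J)},\|v\|_{V_h(J)}\le1$, and let $\phi$ be independent of time.
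\begin{enumerate}
\item[(a)] $\|\Pi_\rho u\|_{L^4(J)}^4\lesssim(\delta/\rho)^{1/2}$. If $h=0$, then $\|B(u,v)\|_{L^2(J)}\lesssim\delta^{1/4}$.
\item[(b)] $\|B(\phi,u)\|_{L^2(J)}\lesssim\delta^{1/4}\|\phi\|$.
\item[(c)] If $\delta\le h^{2/3}$ and $\rho\le1/2$, then
\[
\|(\Pi_\rho^\perp u)(\Pi_{2\rho}v)\|_{L^2(J)}\lesssim\rho^{-1}h^{1/3},\qquad
\|\phi\,\Pi_{1/2}^\perp u\|_{L^2(J)}\lesssim h^{1/3}\|\phi\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: free waves.} Let $u,v$ be free waves $S_h(t)f,S_h(t)g$, and let $\|\phi\|=1$. The $n$th Fourier coefficient of each bilinear expression is $\sum_kc_{n,k}e^{-it\Phi_n(k)}$, with $\sum_{n,k}|c_{n,k}|^2\le1$. Here $\Phi_n(k)=\omega_h(k)+\omega_h(n-k)$, or $\Phi_n(k)=\omega_h(n-k)$ if the first factor is $\phi$.

Majorize $1_J$ by a multiple of a Fej\'er kernel with Fourier support in $[-1/\delta,1/\delta]$, and apply Schur's test. The squared $L^2(J)$ norm is then $\lesssim\delta\nu$, where $\nu$ is the largest number of admissible $k$ for which $\Phi_n(k)$ lies in a given interval of length $2/\delta$.

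The frequency restrictions below define a bounded number of intervals of $k$. An interval on which $|\Phi_n''|\ge a$ contributes $O(1+(a\delta)^{-1/2})$ to $\nu$. An interval on which $|\Phi_n'|\ge a$ contributes $O(1+(a\delta)^{-1})$. Also $\nu\le2/h$ if $h>0$. Note that $\omega_h'(k)=2h^{-1}\sin kh$ and $\omega_h''(k)=2\cos kh$.

For (a), split $\Pi_\rho u$ according to the sign of $\cos kh$ and estimate the square of each part in $L^2$. Then $|\Phi_n''|\ge4\rho$, so $\delta\nu\lesssim(\delta/\rho)^{1/2}$. If $h=0$, then $\Phi_n''=4$ for all frequencies.

For (b), we have $|\omega_h''|\ge1$ where $|\cos kh|\ge1/2$, and $|\omega_h'|\ge1/h$ elsewhere. Hence $\nu\lesssim\delta^{-1/2}+\min(h/\delta,1/h)\lesssim\delta^{-1/2}$.

For the first product in (c),
\[
|\Phi_n'|\ge2h^{-1}\big(\sqrt{1-\rho^2}-\sqrt{1-4\rho^2}\big)\ge3\rho^2/h .
\]
Since $\delta\le h^{2/3}$, this gives $\delta\nu\lesssim\delta+\rho^{-2}\min(h,\delta/h)\lesssim\rho^{-2}h^{1/2}\delta^{1/4}$. For the second product $|\Phi_n'|\ge1/h$, and the same bound holds without $\rho^{-2}$.

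In each case we have a bound $A|J'|^\eta$ for the squared norm on every $J'\subset J$, with $\eta\in\{1/4,1/2\}$.

\emph{Step 2: general functions.} Let $y(t)=S_h(-t)u(t)$. Let $y_n$ be the step function that is reset to the current value of $y$ whenever $y$ has moved by more than $2^{-n}$. It has at most $1+2^{5n/2}$ steps, and $\sup\|y-y_n\|\le2^{-n}$. By telescoping, $u=\sum_{n\ge0}u_n$ uniformly, where $u_n$ consists of $O(2^{5n/2})$ free waves of norm $O(2^{-n})$. Decompose $v=\sum v_{n'}$ in the same way.

For $n\ge n'$, the common partition of $u_n$ and $v_{n'}$ has $O(2^{5n/2})$ intervals $J_a$. By concavity, $\sum_a|J_a|^\eta\lesssim2^{15n/8}\delta^\eta$. So this pair contributes $O\big((A\delta^\eta)^{1/2}2^{-n/16-n'}\big)$ to the $L^2(J)$ norm, which is summable. The cases $n<n'$ and a factor $\phi$ are the same. In (c), finally, $h^{1/2}\delta^{1/4}\le h^{2/3}$.
\end{proof}

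\subsection{The cubic term and the noise}

Let $\rho(\delta)=0$ for $\delta\le h^{2/3}$ and $\rho(\delta)=\frac12\delta^{1/4}$ for $h^{2/3}<\delta\le1$. For $|I|\le1$ define
\[
\|u\|_{Y_h(I)}=\sup_{J\subset I}\|\Pi_{\rho(|J|)}u\|_{V_h(J)} .
\]
Fourier projections are contractions in this norm, $Y_0=V_0$, and
\begin{equation}\label{YV}
\max\Big(\sup_I\|u\|,\ \|\Pi_{1/2}u\|_{V_h(I)}\Big)\le\|u\|_{Y_h(I)}\le\|u\|_{V_h(I)} .
\end{equation}
Because $\rho$ is nondecreasing, the norm is subadditive over adjacent intervals, and
\[
\|u\|_{Y_h([\sigma,t'])}\le\|u\|_{Y_h([\sigma,t])}+2[u]_{[t,t']}\qquad(\sigma\le t\le t').
\]
Hence $t\mapsto\|u\|_{Y_h([\sigma,t])}$ is continuous for continuous $u\in V_h$.

\begin{proposition}\label{multi}
Let $|J|=\delta\le1$ and $z=\Pi_{\rho(\delta)}z$. Then
\begin{align}
\Big|\int_J\int_{\T_h}u_1\bar u_2u_3\bar z\Big|&\lesssim\delta^{1/6}\|z\|_{V_h(J)}\prod_{a=1}^3\|u_a\|_{Y_h(J)},\label{cub}\\
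\|\phi u\|_{L^2(J)}&\lesssim\delta^{1/4}\|\phi\|\,\|u\|_{Y_h(J)} .\label{noi}
\end{align}
\end{proposition}

\begin{proof}
Normalize all norms on the right to one.

Suppose first that $\delta\le h^{2/3}$. Then $Y_h(J)=V_h(J)$, and \eqref{noi} is Lemma \ref{bil}(b). Take $\rho=\delta^{2/3}$. The projection $\Pi_\rho^\perp$ retains $O(1+\rho/h)$ frequencies. Lemma \ref{bil}(a) and Bernstein's inequality give
\[
\|u\|_{L^4(J)}^4\lesssim(\delta/\rho)^{1/2}+\delta(1+\rho/h)\lesssim\delta^{1/6},
\]
since $h\ge\delta^{3/2}$. H\"older's inequality gives \eqref{cub}.

Now let $\delta>h^{2/3}$ and put $\gamma=\rho(\delta)/4=\delta^{1/4}/8$. Write $u_a=g_a+w_a$ with $g_a=\Pi_\gamma u_a$. If $h=0$, then $w_a=0$. Since $\rho(\delta/256)\le\gamma$, cutting $J$ into $256$ equal parts shows that $\|g_a\|_{V_h(J)}\le256$. Therefore
\begin{equation}\label{good}
\|g_a\|_{L^4(J)}+\|z\|_{L^4(J)}\lesssim(\delta/\gamma)^{1/8}\lesssim\delta^{3/32}.
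\end{equation}
For $h>0$, cut $J$ into $O(\delta h^{-2/3})$ intervals of length at most $h^{2/3}$. On each of them $u_a$ has $V_h$ norm at most one. Summing the squares of the bounds in Lemma \ref{bil}(c), we get
\begin{equation}\label{bad}
\|w_a\,\Pi_{2\gamma}y\|_{L^2(J)}\lesssim\gamma^{-1}\delta^{1/2}\|y\|_{V_h(J)}\lesssim\delta^{1/4}\|y\|_{V_h(J)} .
\end{equation}

The frequencies in \eqref{cub} satisfy $k_4\equiv k_1-k_2+k_3$ modulo $2\pi/h$. Subadditivity of $|\sin|$, applied to the angles $k_ah-\pi/2$, yields
\begin{equation}\label{res}
4\gamma\le|\cos k_4h|\le|\cos k_1h|+|\cos k_2h|+|\cos k_3h| .
\end{equation}
Expand the integral and count the factors $w_a$.
\begin{itemize}
\item With none, \eqref{good} gives $O(\delta^{3/8})$.
\item With one, pair it with $z$ by \eqref{bad} and use \eqref{good} for the rest. This gives $O(\delta^{7/16})$.
\item With two, \eqref{res} allows us to replace the remaining $g_a$ by $\Pi_{2\gamma}g_a$. Two uses of \eqref{bad} give $O(\delta^{1/2})$.
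\item With three, the integral vanishes by \eqref{res}.
\end{itemize}
This proves \eqref{cub}.

For \eqref{noi}, apply Lemma \ref{bil}(b) and \eqref{YV} to $\Pi_{1/2}u$. Summing the second bound of Lemma \ref{bil}(c) over the short intervals gives $\|\phi\,\Pi_{1/2}^\perp u\|_{L^2(J)}\lesssim\delta^{1/2}$.
\end{proof}

The It\^o correction is controlled by \eqref{noi} as well, since
\begin{equation}\label{ito}
\Big|\int_J\Big\la\sum_j\psi_j^2u,z\Big\ra dt\Big|\le\sum_j\|\psi_ju\|_{L^2(J)}\|\psi_jz\|_{L^2(J)}\lesssim\delta^{1/2}\|\psi\|^2\|u\|_{Y_h(J)}\|z\|_{Y_h(J)} .
\end{equation}

\section{Exponential integrability, stability and regularity}\label{s3}

In this section we build a random partition on whose intervals the equations are perturbative. We use it to prove stability, and then well-posedness and regularity for the continuous problem.

For $h>0$, $(E_h)$ is a finite-dimensional equation that conserves $\|u^h\|$, so it has a unique global solution. A \emph{solution} of $(E_0)$ is an adapted process with continuous paths in $V_0([0,T])$ and constant $L^2$ norm that satisfies Duhamel's formula. By \eqref{duh}, \eqref{lep} and Proposition \ref{multi}, all terms of that formula are defined when $\|\phi\|<\infty$.

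Initial data are deterministic unless stated otherwise. We let $m>0$ bound their $L^2$ norms and $\Lambda$ bound the norms of the noise coefficients. Constants in this section and in Theorem \ref{general} depend only on $p,T,\Lambda$, where $p\ge2$. Fix
\[
\delta_0=c_0(1+m)^{-12},\qquad\alpha=\delta_0^{1/6}m^2+\delta_0^{1/2}\Lambda^2 .
\]
We choose $c_0=c_0(p,\Lambda)\le1$ so that $\alpha$ is small enough for the estimates below, for all moments up to order $2p$.

\subsection{Exponential integrability of the number of steps}

Let $u,\tilde u$ solve $(E_h),(E_{\tilde h})$, with $h,\tilde h\ge0$ and possibly different data and noise coefficients. Put $\tau_0=0$ and
\[
\tau_{n+1}=T\wedge(\tau_n+\delta_0)\wedge\inf\big\{t\ge\tau_n:\ \max\big(\|u\|_{Y_h([\tau_n,t])},\|\tilde u\|_{Y_{\tilde h}([\tau_n,t])}\big)\ge2m\big\}.
\]
Let $I_n=[\tau_n,\tau_{n+1}]$ and $\n=\min\{n:\tau_n=T\}$. By continuity, both norms are at most $2m$ on $I_n$.

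\begin{proposition}\label{count}
For every $A>0$ we have $\E e^{A\n}\le C_A\exp(C_Am^{12})$. Consequently, if nonnegative random variables satisfy $\E_{2p}[Z_n]\le A^{n+1}a$, then
\begin{equation}\label{sum}
\E_p\Big[\sum_{n<\n}Z_n\Big]\le C_A\exp(C_Am^{12})\,a .
\end{equation}
\end{proposition}

\begin{proof}
For $0<\eta\le\delta_0$ let $B_n=\{\tau_{n+1}<T,\ |I_n|<\eta\}$ and $I=I_n\cap[\tau_n,\tau_n+\eta]$. On $B_n$ one of the two norms, say that of $u$, equals $2m$ on $I$. Let $M$ be the stochastic convolution in the equation for $u$, started at $\tau_n$. Conservation of charge, \eqref{duh}, \eqref{cub} and \eqref{ito} give
\[
2m=\|u\|_{Y_h(I)}\le m+C\alpha m+[M]_I .
\]
Thus $[M]_I\ge m/2$. Applying \eqref{lep} and \eqref{noi} on events in $\F_{\tau_n}$, we get $\E([M]_I^2\mid\F_{\tau_n})\lesssim\eta^{1/2}\Lambda^2m^2$. Hence $\PP(B_n\mid\F_{\tau_n})\lesssim\eta^{1/2}\Lambda^2$.

Given $\theta\in(0,1)$, choose $\eta=\min(\delta_0,\eta_\theta)$, with $\eta_\theta$ independent of $m$, so that this probability is at most $\theta$. Successive conditioning gives $\E\prod_{a<n}\theta^{-1_{B_a}}\le2^n$. If $\tau_n<T$, at least $n-T/\eta$ of the events $B_0,\dots,B_{n-1}$ occur. Therefore
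\[
\PP(\n>n)\le(2\theta)^n\theta^{-T/\eta}.
\]
Since $\theta$ is arbitrary and $1/\eta\le C_\theta(1+m)^{12}$, the first claim follows. By H\"older's inequality, the left side of \eqref{sum} is at most $a\sum_n\PP(\n>n)^{1/(2p)}A^{n+1}$, which gives the second.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{stab}
Let $u$ solve $(E_h)$, $h\ge0$. Let $v=\Pi_{1/2}v$ be a continuous adapted process that solves the same equation with the additional terms $G\,dt-i\sum_jg_j\,d\beta_j$. Let $I=[\sigma,\tau]$ be bounded by stopping times, with $|I|\le\delta_0$, $\|u\|_{Y_h(I)}\le2m$, and $\|v\|_{V_h(I)}\le C_0m$ for an absolute constant $C_0$. Suppose that a random variable $\D$ satisfies
\begin{equation}\label{resid}
\sum_j\|g_j\|_{L^2(I)}^2\le\D^2,\qquad\Big|\int_J\la G,z\ra dt\Big|\le\D\|z\|_{Y_h(J)}\quad\text{for all }J\subset I\text{ and all }z .
\end{equation}
Then $e=u-v$ satisfies $\E_p[\|e\|_{Y_h(I)}]\lesssim\E_p[\|e(\sigma)\|]+\E_p[\D]$.
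\end{proposition}

\begin{proof}
Put $Z=\|e\|_{Y_h(I)}$, $x=\E_p[Z]$, $x_0=\E_p[\|e(\sigma)\|]$ and $d=\E_p[\D]$. Note that $Z\lesssim m$, so $x<\infty$. We have
\[
de=\Big(i\Delta_he+i\lambda(\N(u)-\N(v))-\frac12\sum_j\psi_j^2e-G\Big)dt-i\sum_j(\psi_je-g_j)\,d\beta_j .
\]
By \eqref{duh}, \eqref{lep} and \eqref{cub}--\eqref{ito},
\begin{equation}\label{osc}
\E_p\Big[\sup_{J\subset I}[\Pi_{\rho(|J|)}e]_J\Big]\lesssim\alpha^{1/2}x+d .
\end{equation}
If $h=0$, then $Z\le\|e(\sigma)\|+2[e]_I$, and \eqref{osc} finishes the proof.

If $h>0$, It\^o's formula gives
\begin{align*}
d\|e\|^2={}&\Big(2\lambda\,\Im\int(e^2\bar v+|e|^2e)\bar v-2\la G,e\ra+\sum_j\big(\|g_j\|^2-2\la\psi_je,g_j\ra\big)\Big)dt\\
&+2\sum_j\la ig_j,e\ra\,d\beta_j .
\end{align*}
Each nonlinear term contains a factor $\bar v$, and $v=\Pi_{1/2}v$ is an admissible test function in \eqref{cub}. So the drift, integrated over any $[\sigma,t]\subset I$, is $O(\alpha Z^2+\D Z+\D^2)$. The martingale has quadratic variation at most $4\D^2Z^2$. The Burkholder--Davis--Gundy inequality with exponent $p/2$ yields
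\[
\E_p\Big[\sup_I\|e\|\Big]^2\lesssim x_0^2+\alpha x^2+dx+d^2 .
\]
Together with \eqref{osc}, this gives $x\lesssim x_0+\alpha^{1/2}x+(dx)^{1/2}+d$. We conclude by Young's inequality and the smallness of $\alpha$.
\end{proof}

\subsection{Well-posedness and regularity}

\begin{theorem}\label{wp}
If $u_0\in L^2(\T_0)$ and $\|\phi\|<\infty$, then $(E_0)$ has a unique solution. It is odd if $u_0$ is odd and the $\phi_j$ are even. Any two solutions satisfy
\begin{equation}\label{lip}
\E_p\big[\|u-\tilde u\|_{V_0([0,T])}\big]\le Ce^{Cm^{12}}\big(\|u_0-\tilde u_0\|+m\|\phi-\tilde\phi\|\big).
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{stab} on each $I_n$, with exponent $2p$ and
\[
v=\tilde u,\qquad g_j=(\tilde\phi_j-\phi_j)\tilde u,\qquad G=\frac12\sum_j(\phi_j+\tilde\phi_j)(\phi_j-\tilde\phi_j)\tilde u .
\]
By \eqref{noi} we may take $\D=Cm\|\phi-\tilde\phi\|$. Induction on $n$ and \eqref{sum} give \eqref{lip}. Uniqueness follows, and so does preservation of parity.

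Suppose that $u_0$ and the $\phi_j$ are trigonometric polynomials and that only finitely many $\phi_j$ are nonzero. The coefficients are then locally Lipschitz in $H^1$, and the classical charge and energy estimates give a global charge-conserving $H^1$ solution (see \cite{BD,CM}). Its paths belong to $V_0$ by \eqref{lep}.

Approximate general data by such data. By \eqref{lip}, the solutions are Cauchy in every $L^p(\Omega;V_0([0,T]))$. Estimates \eqref{duh}, \eqref{lep} and \eqref{cub}--\eqref{ito} allow us to pass to the limit in each term of Duhamel's formula.
\end{proof}

A \emph{weight} is a nondecreasing function $\mu:[0,\infty)\to[1,\infty)$ with $\mu(2\xi)\le16\mu(\xi)$. Let $\mu(D)$ have symbol $\mu(k):=\mu(|k|)$, and put $\|f\|_\mu=\|\mu(D)f\|$. The main example is $\la\xi\ra^s=(1+\xi^2)^{s/2}$ with $0\le s\le4$. We assume that there are numbers $b_j$ with $\sum_jb_j^2\le\Lambda^2$ for which one of the following holds.
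\begin{enumerate}
\item[(A)] $\|\phi_j\|_\mu\le b_j$ for all $j$.
\item[(B)] $u_0$ is odd and $\mu(\xi)\ge\xi$. Each $\phi_j$ is even, $\|\phi_j\|_{L^\infty}\le b_j$, and $\|\phi_jf\|_\mu\le b_j\|f\|_\mu$ for all odd $f$.
\end{enumerate}

\begin{proposition}\label{reg}
Let $u$ solve $(E_0)$ under (A) or (B), with $\|u_0\|_\mu<\infty$. For a partition as above, $X_n=\|\mu(D)u\|_{V_0(I_n)}$ satisfies
\begin{equation}\label{Xn}
\E_p[X_n]\le C^{n+1}\|u_0\|_\mu,\qquad\|\mu(D)(\phi_ju)\|_{L^2(I_n)}\lesssim\delta_0^{1/4}b_jX_n .
\end{equation}
In particular $\E_p[\sup_{t\le T}\|u(t)\|_\mu]\le Ce^{Cm^{12}}\|u_0\|_\mu$. The constants do not depend on $\mu$.
\end{proposition}

\begin{proof}
We replace $\mu$ by $\min(\mu,L)$ and let $L\to\infty$ at the end, so that $X_n$ is a bounded random variable. This preserves (A). It preserves the multiplier bound in (B) up to a factor $2$, as one sees by splitting $f$ according to whether $\mu(k)\le L$.

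The symbols $\mu(k+l)/(\mu(k)+\mu(l))$ and $\mu(l)/(\mu(k+l)+\mu(k))$ are bounded by $16$. The corresponding bilinear operators satisfy
\begin{align}
\mu(D)(fg)&=B_1(\mu(D)f,g)+B_1(f,\mu(D)g),\label{L1}\\
f\,\mu(D)g&=\mu(D)B_2(f,g)+B_2(\mu(D)f,g).\label{L2}
\end{align}
Let $\|z\|_{V_0(I_n)}\le1$. Since $\la\mu(D)\N(u),z\ra=\la u^2,u\,\mu(D)z\ra$, these identities and Lemma \ref{bil}(a) give
\[
\Big|\int_{I_n}\la\mu(D)\N(u),z\ra dt\Big|\lesssim\delta_0^{1/2}m^2X_n .
\]
Under (A), the second estimate in \eqref{Xn} follows from \eqref{L1} and Lemma \ref{bil}(b). Then \eqref{L2} and the same lemma give
\[
\Big|\int_{I_n}\la\mu(D)(\phi_j^2u),z\ra dt\Big|=\Big|\int_{I_n}\la\phi_ju,\phi_j\mu(D)z\ra dt\Big|\lesssim\delta_0^{1/2}b_j^2X_n .
\]
Under (B), both bounds follow directly from the multiplier property.

Now \eqref{duh} and \eqref{lep} yield $\E_p[X_n]\le\E_p[\|u(\tau_n)\|_\mu]+C\alpha^{1/2}\E_p[X_n]$. Absorb the last term and iterate in $n$. The final claim follows from \eqref{sum}.
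\end{proof}

\section{Strong convergence rate of finite difference approximation}\label{s4}

In this section we first prove an error bound for arbitrary weights and arbitrary discrete data. We then specialize it to the Dirichlet problem.

\begin{theorem}\label{general}
Let $u$ solve $(E_0)$ under (A) or (B), with $\|u_0\|_\mu<\infty$. Let $u^h$ solve $(E_h)$ with any datum $u_0^h$ and any real coefficients satisfying $\|\psi\|\le\Lambda$. Let $\|u_0\|,\|u_0^h\|\le m$. Then
\[
\E_p\Big[\sup_{t\le T}\|u(t)-u^h(t)\|\Big]\le Ce^{Cm^{12}}\big(\|u_0-u_0^h\|+\eps_h\|u_0\|_\mu\big),
\]
where $C=C(p,T,\Lambda)$ and
\[
\eps_h=\frac1{\mu(h^{-1/2})}+\|\phi-\psi\|+\|P_{1/h}^\perp\phi\| .
\]
\end{theorem}

\begin{proof}
Put $K=h^{-1/2}$, $P=P_K$ and $\eps=1/\mu(K)$, and set
\[
v=Pu,\qquad f_j=P(\phi_ju),\qquad\tilde\phi_j=P_{1/h}\phi_j,\qquad d_j=\|\phi_j-\psi_j\|+\|\phi_j-\tilde\phi_j\| .
\]
The doubling property of $\mu$ gives
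\begin{equation}\label{tail}
\|P_{K/4}^\perp f\|+\|(\Delta-\Delta_h)Pf\|\lesssim\eps\|f\|_\mu .
\end{equation}
The bound for $P_{K/4}^\perp$ holds likewise in $V_0$. On the range of $P_{3K}$, the unitary operator $S_h(-t)S_0(t)$ is Lipschitz in $t$, uniformly in $h$. Also $\cos kh>1/2$ there. Hence, for $|J|\le1$,
\begin{equation}\label{equiv}
\|y\|_{V_0(J)}\asymp\|y\|_{V_h(J)}=\|y\|_{Y_h(J)}\qquad\text{if }y=P_{3K}y .
\end{equation}
The functions $\N(v)$, $\tilde\phi_jv$ and $\tilde\phi_jf_j$ have frequencies of modulus less than $\pi/h$. So these products, their $L^2$ norms and their pairings with grid functions are the same on $\T_0$ and $\T_h$.

The process $v$ solves $(E_h)$ with residuals $g_j=f_j-\psi_jv$ and
\[
G=i(\Delta-\Delta_h)v+i\lambda\big(P\N(u)-\N(v)\big)-\frac12\sum_j\big(P(\phi_j^2u)-\psi_j^2v\big).
\]
Use the partition associated with $(u,u^h)$. We claim that \eqref{resid} holds on $I_n$ with $\D=C\eps_hX_n$. Fix $J\subset I_n$ and $\|z\|_{Y_h(J)}\le1$. By \eqref{equiv}, $\|P_{3K}z\|_{V_0(J)}\lesssim1$.

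\emph{The Laplacian and the cubic term.} The first term of $G$ contributes $O(\eps X_n)$ by \eqref{tail}. For the second, write
\[
P\N(u)-\N(v)=P\big(\N(u)-\N(v)\big)-P^\perp\big(\N(v)-\N(P_{K/4}u)\big).
\]
Only $P_{3K}z$ enters its pairing with $z$. By \eqref{cub} with $h=0$, it contributes $O(\alpha\|P_{K/4}^\perp u\|_{V_0(I_n)})=O(\eps X_n)$.

\emph{The diffusion.} We have
\[
g_j=\big\{-P^\perp(\phi_ju)+\phi_jP^\perp u+(\phi_j-\tilde\phi_j)v\big\}+(\tilde\phi_j-\psi_j)v .
\]
The braces equal $f_j-\tilde\phi_jv$ and may be estimated on $\T_0$. The last term is estimated on $\T_h$. From \eqref{noi}, \eqref{Xn}, \eqref{tail} and \eqref{equiv} we obtain
\begin{equation}\label{gj}
\|g_j\|_{L^2(I_n)}\lesssim(\eps b_j+d_j)X_n .
\end{equation}

\emph{The It\^o correction.} We use the identity
\[
P(\phi_j^2u)-\psi_j^2v=P\big(\phi_jP^\perp(\phi_ju)\big)+P\big((\phi_j-\tilde\phi_j)f_j\big)+(\tilde\phi_j-\psi_j)f_j+\psi_jg_j-P^\perp(\tilde\phi_jf_j).
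\]
In the first four terms, move the time-independent factor onto the test function. Apply \eqref{noi} on $\T_0$ to $Pz$ in the first two terms, and on $\T_h$ to $z$ in the next two. By \eqref{Xn} and \eqref{gj}, their total contribution is
\[
O\big((b_j+\|\psi_j\|)(\eps b_j+d_j)X_n\big).
\]
Under (A), the last term equals
\[
-P^\perp\big(\tilde\phi_j\,P_{K/2}^\perp f_j+(P_{K/2}^\perp\tilde\phi_j)\,P_{K/2}f_j\big).
\]
The same argument on $\T_h$, with test function $P^\perp z$, bounds its contribution by $O(\eps b_j^2X_n)$. Under (B), $f_j$ is odd and $\|f_j\|_{L^\infty}\lesssim\|f_j\|_\mu$, so
\[
\|P^\perp(\tilde\phi_jf_j)\|\le\|P^\perp(\phi_jf_j)\|+d_j\|f_j\|_{L^\infty}\lesssim(\eps b_j+d_j)\|f_j\|_\mu .
\]
By \eqref{Xn}, this contributes $O(b_j(\eps b_j+d_j)X_n)$. Summing over $j$ with the Cauchy--Schwarz inequality proves the claim.

Finally, $\|u_0^h-v(0)\|\le\|u_0^h-u_0\|+\eps\|u_0\|_\mu$. Propositions \ref{stab} and \ref{reg}, with exponent $2p$, give by induction
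\[
\E_{2p}\big[\|u^h-v\|_{Y_h(I_n)}\big]\le C^{n+1}\big(\|u_0-u_0^h\|+\eps_h\|u_0\|_\mu\big).
\]
Since $\|u-v\|\le\eps X_n$ on $I_n$, the theorem follows from \eqref{sum}.
\end{proof}

We now return to \eqref{nls} and \eqref{fd}. A cell average means the average of the extended function over $[x_l-h/2,x_l+h/2]$.

\begin{theorem}\label{main}
Let $0\le s\le4$, $1\le p<\infty$, $u_0\in\HH^s$ and $\sum_j\|\phi_j\|_{H^s(0,1)}^2<\infty$. If $s>5/2$, assume \eqref{comp}. Let $u_0^h,\psi_j$ be the cell averages of $u_0,\phi_j$; if $s>1/2$, they may instead be the nodal values. Then
\begin{equation}\label{rate}
\E_p\Big[\sup_{t\le T}\|u(t)-u^h(t)\|\Big]\le Ce^{Cm^{12}}\|u_0\|_{\HH^s}\,h^{s/2},
\end{equation}
where $m=\max(\|u_0\|,\|u_0^h\|)$ and $C=C(s,p,T,Q)$. If $s=0$, the left side tends to zero as $h\to0$. If $s>1/2$, the same bound holds for the nodal error $I_hu-u^h$.
\end{theorem}

\begin{proof}
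We may assume $p\ge2$. We use the following standard facts about reflection.
\begin{itemize}
\item Even extension maps $H^\sigma(0,1)$ boundedly into $H^\sigma(\T_0)$ for $0\le\sigma<3/2$. It does so for $\sigma=2$ on functions satisfying \eqref{comp}.
\item For $1/2<s<5/2$, $\HH^s$ is the subspace of $H^s(0,1)$ with $f=0$ at the endpoints. For $5/2<s\le4$, it is the subspace with $f=f''=0$ there. The norms are equivalent.
\end{itemize}

\emph{The data.} The discretization $f^h$ of $f$ satisfies
\[
\|f-f^h\|+\|P_{1/h}^\perp f\|\lesssim h^\sigma\|f\|_{H^\sigma(\T_0)} .
\]
This holds for cell averages when $0\le\sigma\le2$ and for nodal values when $1/2<\sigma\le2$. Take $\sigma=\min(s,5/4)$ if $s\le5/2$, and $\sigma=2$ otherwise. Then $\sigma\ge s/2$, so all data errors in Theorem \ref{general} are $O(h^{s/2})$, and $\|\psi\|$ is bounded. It remains to choose the weight.

\emph{The case $s\ne5/2$.} Take $\mu(\xi)=\la\xi\ra^s$. For $s<3/2$, (A) holds. For $s\ge3/2$, (B) holds with $b_j=C\|\phi_j\|_{H^s(0,1)}$. Indeed, $H^s(0,1)$ is an algebra and $\phi_jf$ vanishes at the endpoints. If $s>5/2$, then also $(\phi_jf)''=2\phi_j'f'=0$ there, by \eqref{comp}.

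When $s=0$, we can instead choose a slowly growing weight $\mu\to\infty$ for which $\|u_0\|_\mu^2+\sum_j\|\phi_j\|_\mu^2<\infty$. The data errors tend to zero by density, and convergence follows.

\emph{The case $s=5/2$.} With $K=h^{-1/2}$, take
\begin{equation}\label{special}
\mu(\xi)=\la\xi\ra^2w(\xi),\qquad w(\xi)=1+K^{1/2}\min(1,\xi/K).
\end{equation}
This is a weight with $\mu(K)\ge h^{-5/4}$ and $w(\xi)\lesssim\la\xi\ra^{1/2}$. To check (B) uniformly in $h$, let $f$ be odd, so that $\|f\|_\mu\asymp\|f''\|_w$. The function $(\phi_jf)''$ is the odd extension of
\begin{equation}\label{three}
\phi_jf''+\phi_j''f+g,\qquad g=2\phi_j'f' .
\end{equation}
Write $b=\|\phi_j\|_{H^{5/2}(0,1)}$. The even extension of $\phi_j$ is Lipschitz, so it is a multiplier of $L^2$ and $H^1$. Splitting $f''$ at frequency $K$ gives $\|\phi_jf''\|_w\lesssim b\|f''\|_w$. The even extension of $\phi_j''$ belongs to $H^{1/2}(\T_0)$, so $\|\phi_j''f\|_w\lesssim b\|f\|_{H^2}$. Finally, $\|g\|_{H^1(0,1)}\lesssim b\|f\|_{H^2}$, and for $k\in\pi\mathbb N$
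\begin{equation}\label{sine}
\int_0^1g\sin kx\,dx=\frac1k\Big(g(0)-g(1)\cos k+\int_0^1g'\cos kx\,dx\Big).
\end{equation}
Since $\sum_kw(k)^2k^{-2}\lesssim1$, we get $\|g\|_w\lesssim b\|f\|_{H^2}$. Thus (B) holds.

Theorem \ref{general} now gives \eqref{rate} in all cases. The nodal bound follows from $\|I_hu-u\|\lesssim h^\sigma\|u\|_{H^\sigma}$ and Proposition \ref{reg}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item By conditioning on $\F_0$, the rate $h^{s/2}$ holds for random data whenever $e^{Cm^{12}}\|u_0\|_{\HH^s}$ is bounded in $L^p(\Omega)$ uniformly in $h$. For $Q\ne0$, this is weaker than the doubly exponential moment conditions of \cite{CHL}.
\item For periodic boundary conditions, (A) gives the rate $h^{s/2}$ for all $0<s\le4$ with no compatibility condition. With $Q=0$, this extends the rate in \cite{Choi} for the usual Laplacian from $s>1/3$ and short times to $s>0$ and all times.
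\end{enumerate}
\end{remark}

\section{Optimality of the rates}\label{s5}

In this section we show that neither the exponent in \eqref{rate} nor condition \eqref{comp} can be improved. Write $d(k)=k^2-\omega_h(k)=h^2k^4/12+O(h^4k^6)$.

\begin{theorem}\label{lower}
\begin{enumerate}
\item[(i)] Fix $s$, the noise and the discretization as in Theorem \ref{main}. There is $c>0$ such that for every small $h$, some $u_0$ with $\|u_0\|_{\HH^s}=1$ satisfies
\[
\E\sup_{t\le T}\|u(t)-u^h(t)\|\ge ch^{s/2}.
\]
\item[(ii)] Let $u_0\in\HH^4$ and $\sum_j\|\phi_j\|_{H^{5/2}(0,1)}^2<\infty$. Suppose that $u_0'\phi_j'\ne0$ at an endpoint for some $j$. For the scheme with nodal data there are $c,C>0$ such that, for all small $h$,
\[
ch^{5/4}\le\mathcal E:=\E_2\Big[\sup_{t\le T}\|I_hu(t)-u^h(t)\|\Big]\le Ch^{5/4}.
\]
\end{enumerate}
Whenever \eqref{comp} fails, part (ii) applies to $u_0=\sin\pi x$.
\end{theorem}

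\begin{proof}
(i) Let $u_0$ be the multiple of $\sin kx$ with $\|u_0\|_{\HH^s}=1$. Then $m=\|u_0\|\le1$ and $\|u_0^h\|\le m$. For $t\le1\wedge T$, the norms $\|u\|_{Y_0([0,t])}$ and $\|u^h\|_{Y_h([0,t])}$ are at most $2m\n$. By \eqref{duh}, \eqref{lep} and Propositions \ref{multi} and \ref{count},
\[
\E\|u(t)-S_0(t)u_0\|+\E\|\Pi_{1/2}(u^h(t)-S_h(t)u_0^h)\|\le Ct^{1/6}m,
\]
with $C$ independent of $h$ and $k$. Fix $t>0$ so that $Ct^{1/6}\le1/2$.

For small $h$ we can choose $k\in\pi\mathbb N$ with $k\asymp h^{-1/2}$ and $td(k)\in[\pi/2,3\pi/2]$. Then $\|S_0(t)u_0-S_h(t)u_0\|\ge\sqrt2\,m$ and $\|u_0-u_0^h\|=O(h)m$. Projecting onto the frequencies $\pm k$ gives $\E\|u(t)-u^h(t)\|\ge m/2$. Since $m\asymp h^{s/2}$, this proves (i).

(ii) The upper bound, in all moments, is Theorem \ref{main} with $s=5/2$. Let $\mu$ be the weight \eqref{special} and put $R=P_K-P_{K/2}$, so that $\|Rf\|\lesssim h^{5/4}\|f\|_\mu$. The doubling property and $\|\hat f\|_{\ell^1}\lesssim\|f\|_\mu$ give $\|fg\|_\mu\lesssim\|f\|_\mu\|g\|_\mu$. Let $F=i\lambda\N(u)-\frac12\sum_j\phi_j^2u$. By (B) and Proposition \ref{reg}, the quantity
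\[
\sup_{t\le T}\Big(\|u\|_\mu+\|F\|_\mu+\Big(\sum_j\|\phi_ju\|_\mu^2\Big)^{1/2}\Big)
\]
has moments of all orders, bounded uniformly in $h$. For $t\le1\wedge T$ define
\[
U(t)=\int_0^tS_h(t-r)(\Delta-\Delta_h)Ru(r)\,dr .
\]

\emph{Step 1: $\E\|U(t)\|\lesssim\mathcal E+h^2$.} Let $F^h$ be the discrete counterpart of $F$. Duhamel's formula gives
\begin{align*}
R(u-u^h)(t)={}&S_h(t)R(u_0-u_0^h)+iU(t)+\int_0^tS_h(t-r)R(F-F^h)\,dr\\
&-i\sum_j\int_0^tS_h(t-r)R(\phi_ju-\psi_ju^h)\,d\beta_j .
\end{align*}
By their $H^2$ bounds, we may replace $u$, $u_0$, $F$ and $\phi_ju$ by their interpolants outside $U(t)$, at a cost $O(h^2)$. On the grid,
\begin{gather*}
\sum_j\|I_h(\phi_ju)-\psi_ju^h\|^2\lesssim\|I_hu-u^h\|^2,\\
\|I_hF-F^h\|\lesssim\big(1+\|u\|_{L^\infty}^2+\|u^h\|_{L^\infty(\T_h)}^2\big)\|I_hu-u^h\| .
\end{gather*}
Moreover, $\|u^h\|_{L^\infty(\T_h)}\lesssim\|u\|_{L^\infty}+h^{-1/2}\|I_hu-u^h\|$ has bounded moments, by the upper bound. The Cauchy--Schwarz inequality and the It\^o isometry complete this step.

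\emph{Step 2: a lower bound for $U(t)$.} Since $u_0\in\HH^4$, Duhamel's formula gives $\E_2[\|u(r)-u_0\|_\mu]\lesssim r^{1/2}$. Inserting this into the stochastic integral, we get
\[
u(r)=S_0(r)u_0-i\sum_j\int_0^rS_0(r-r')(\phi_ju_0)\,d\beta_j(r')+y(r),\qquad\E_2[\|y(r)\|_\mu]\lesssim r .
\]
On the range of $R$ we have $c\le d(k)\le1/12$. The first term therefore contributes $O(\|Ru_0\|)=O(h^2)$ to $U(t)$, and $y$ contributes $O(t^2h^{5/4})$. The middle term contributes a centered Gaussian vector $\Gamma$ with
\[
\E\|\Gamma\|^2=\sum_j\sum_{K/2<|k|\le K}|\widehat{\phi_ju_0}(k)|^2\int_0^t|1-e^{-ird(k)}|^2dr\ge ct^3\sum_j\|R(\phi_ju_0)\|^2 .
\]

Take $j$ as in the hypothesis and apply \eqref{three} with $f=u_0$. The first two terms lie in $H^{1/2}(\T_0)$, so their projections by $R$ have norm $o(K^{-1/2})$. For $g=2\phi_j'u_0'$, at least one of the numbers $g(0)\pm g(1)$ is nonzero. By \eqref{sine} and the Riemann--Lebesgue lemma, $\|Rg\|\ge cK^{-1/2}$ for large $K$. Hence $\|R(\phi_ju_0)\|\ge cK^{-5/2}=ch^{5/4}$.

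The first and second moments of the norm of a Gaussian vector are comparable. Therefore
\[
\E\|U(t)\|\ge(ct^{3/2}-Ct^2)h^{5/4}-Ch^2 .
\]
Fix $t$ so small that the bracket is positive. Step 1 then gives $\mathcal E\ge ch^{5/4}$ for all small $h$.
\end{proof}

\end{document}
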